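\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\title{A short proof of the Bhatwadekar--Gupta--Lokhande theorem
on the threefolds $u^mv=F(z,t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be the coordinate ring of an irreducible plane curve $F=0$ over an
algebraically closed field $k$ of characteristic zero, and let $A$ be the
coordinate ring of the threefold $u^mv=F(z,t)$. Bhatwadekar, Gupta and Lokhande
answered a question of Miyanishi through two statements: $K_0(A)$ is not finitely
generated when $C$ is singular, and $A$ is the kernel of a $k[X_1]$-linear locally
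nilpotent derivation of $k[X_1,\dots,X_4]$ exactly when $C$ is a polynomial curve.

We give short proofs of both. For the first, we write down projective modules of
rank two and tell them apart by a determinant. For the second, we compute the
residues of one cohomology class. We need neither higher $K$-theory nor any
structure theorem for kernels, and the criterion turns out to hold without the
hypothesis of $k[X_1]$-linearity.

\smallskip
\noindent
{\small {\bf Keywords.} Locally Nilpotent Derivation, Projective Module,
Picard Group, Polynomial Curve, Residue.}
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. A
derivation $D$ of a $k$-domain $B$ is {\bf locally nilpotent} if each element of
$B$ is killed by some power of $D$. Its kernel, written $B^D$, is the ring of
invariants of the corresponding action of the additive group. For a polynomial
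ring $B$ one would like to know how closely $B^D$ resembles $B$. One test was
proposed by Miyanishi (see \cite[Section 11.17]{F}).

\smallskip
\noindent
{\bf Question.} {\it For $B=k[X_1,\dots,X_n]$, must every finitely generated
projective $B^D$-module be free?}
\smallskip

The answer is yes for $n\le 3$, where $B^D$ is itself a polynomial ring
\cite{Mi}. Bhatwadekar, Gupta and Lokhande \cite{BGL} showed that it is no for
$n\ge4$. They studied the rings
\begin{equation}\label{def}
A=k[U,V,Z,T]/(U^mV-F(Z,T)),\qquad C=k[Z,T]/(F),
\end{equation}
where $F$ is irreducible and $m\ge1$. Their main result,
\cite[Theorem III]{BGL}, produces many projective $A$-modules when $C$ is
singular, and determines when $A$ is a kernel.

In \cite{BGL} the projective modules come from the localization sequence of
$K$-theory, the fundamental theorem of Bass, and a stability theorem of
Bhatwadekar and Roy. The condition on $C$ that is necessary for $A$ to be a kernel
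comes from a computation of $G_0$ and $G_1$ of kernels. That computation rests on
Miyanishi's theorem \cite{Mi}, on the structure theory of Bhatwadekar and Daigle
\cite{BD}, and on Quillen's localization sequence up to $G_2$. We replace these
two arguments by direct ones.

Our first result (Theorem \ref{A}) supplies the modules.

\medskip
\noindent
{\bf Theorem A.} {\it To each $L\in\Pic(C)$ one can attach a projective
$A$-module $P_L$ of rank two in such a way that $L\mapsto[A^2]-[P_L]$ is an
injective homomorphism $\Pic(C)\to K_0(A)$.}
\medskip

Call a one-dimensional affine $k$-domain a {\bf polynomial curve} if it embeds in
a polynomial ring $k[W]$. Our second result (Theorem \ref{B}) supplies the
obstruction.

\medskip
\noindent
{\bf Theorem B.} {\it Let $D\ne0$ be a locally nilpotent derivation of
$B=\BC[X_1,\dots,X_n]$, and let $u\in B^D$ be irreducible in $B$. Suppose that
$B^D[1/u]$ is the coordinate ring of a smooth variety $X$ with $H^2(X;\BQ)=0$.
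Then every one-dimensional affine subalgebra of $B/uB$ is a polynomial curve.}
\medskip

From these we deduce the theorem of \cite{BGL} (Theorem \ref{C}). Condition (b)
is an addition to the original statement.

\medskip
\noindent
{\bf Theorem C.} {\it Let $A$ and $C$ be as in \eqref{def}, and put
$B=k[X_1,\dots,X_4]$.
\begin{enumerate}
\item[\rm(i)] For singular $C$, the group $K_0(A)$ is not finitely generated, and
$A$ has infinitely many projective modules of rank two, no two of them stably
isomorphic.
\item[\rm(ii)] These three conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $A\cong B^D$ as $k$-algebras for some $k[X_1]$-linear locally
nilpotent derivation $D$ of $B$;
\item[\rm(b)] $A\cong B^D$ as $k$-algebras for some locally nilpotent derivation
$D$ of $B$;
\item[\rm(c)] $C$ is a polynomial curve.
\end{enumerate}
\end{enumerate}}

Several ideas below are borrowed. Reduction modulo $v$ is the device of
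\cite[Lemma 5.2]{BGL}. The derivation that proves (c)$\Rightarrow$(a) is also from
\cite{BGL}; that step was already short, and we include it for completeness.
Lemma \ref{coker} goes back to Bass, Heller and Swan \cite{BHS}. Lemma
\ref{exists} is a topological analogue of the way Artin and Mumford \cite{AM}
obtain Brauer classes with prescribed ramification. Lemma \ref{dies} is close in
spirit to an argument of Kaliman and Saveliev \cite[Lemma 2.2]{KS}, who lift
spheres along the quotient map of an additive group action. No result of
\cite{BGL} is assumed, and its Theorems I and II are not reproved here.

Section \ref{prelim} collects standard facts. Sections \ref{secA} and \ref{secB},
which are independent of each other, prove Theorems A and B. Section \ref{secC}
proves Theorem C and ends with remarks and an example.

\section{Preliminaries}\label{prelim}

Projective modules are finitely generated. We write $\overline C$ for the
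normalisation of a one-dimensional affine $k$-domain $C$. By L\"uroth's theorem,
$C$ is a polynomial curve if and only if $\overline C\cong k[W]$, that is, if and
only if $C$ has genus zero and one place at infinity. This condition is
insensitive to extension of the algebraically closed base field.

We need only two basic properties of locally nilpotent derivations
\cite[Section 1.4]{F}.

\begin{lem}\label{lnd}
Let $D\neq0$ be a locally nilpotent derivation of $B=k[X_1,\dots,X_n]$.
\begin{enumerate}
\item[\rm(i)] If $0\ne p\in B^D$, then every factor of $p$ in $B$ lies in $B^D$.
In particular $B^D/pB^D\to B/pB$ is injective.
\item[\rm(ii)] There are $0\ne a\in B^D$ and $s\in B$ such that $B[1/a]$ is the
polynomial ring $B^D[1/a][s]$.
\end{enumerate}
\end{lem}

The next lemma is classical. We recall its proof.

\begin{lem}\label{pic}
If $C$ is a singular one-dimensional affine $k$-domain, then $\Pic(C)$ is not
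finitely generated.
\end{lem}

\begin{proof}
Let $\mathfrak c$ be the conductor of $C\subsetneq\overline C$, and put
$G=(\overline C/\mathfrak c)^*/(C/\mathfrak c)^*$. The conductor square gives an
exact sequence $\overline C^{\,*}/k^*\to G\to\Pic(C)$
\cite[Theorem I.3.10]{W}. In the finite-dimensional $k$-algebra
$\overline C/\mathfrak c$, the units span the algebra and have roots of every
order. So $G$ is nonzero and divisible, hence not finitely generated. But
$\overline C^{\,*}/k^*$ is finitely generated, because it embeds in the group of
divisors supported at infinity.
\end{proof}

The topological facts below are used only in Section \ref{secB}. Cohomology is
singular cohomology with rational coefficients, in the classical topology.

\begin{rem}\label{top}
(i) Let $f$ be a holomorphic function on a complex manifold $M$, with $df$
nowhere zero on $S=f^{-1}(0)$. The sequence of the pair $(M,M\setminus S)$ and
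the Thom isomorphism give the exact {\it residue sequence}
\[
H^2(M)\longrightarrow H^2(M\setminus S)\xrightarrow{\ \res\ }H^1(S).
\]
It commutes with pull-back along any holomorphic map $\pi:M'\to M$ such that
$d(f\circ\pi)$ is nowhere zero on $\pi^{-1}(S)$, for instance an open inclusion.
Let $[f]\in H^1(M\setminus S)$ be the pull-back under $f$ of the standard
generator of $H^1(\BC^*)$. Then $\res([f]\cup\omega)=\omega|_S$ for
$\omega\in H^1(M)$.

(ii) Removing a closed algebraic subset of codimension at least two from a smooth
variety does not change $H^2$. (Stratify the subset and apply the Thom
isomorphism.)

(iii) A dominant morphism $S'\to S$ of smooth irreducible varieties is injective
on $H^1$. Indeed, some locally closed subvariety of $S'$ is a finite unramified
cover of a dense Zariski open set $S_0\subset S$. Such a cover is injective on
rational cohomology, and $\pi_1(S_0)\to\pi_1(S)$ is onto.

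(iv) A closed algebraic subset of $\BC^n$ is a retract of an open neighbourhood,
since it is locally compact and locally contractible \cite[IV.8.12]{D}.
\end{rem}

\section{Theorem A}\label{secA}

Let $A$ and $C$ be as in \eqref{def}. Write $u,v,z,t$ for the images of $U,V,Z,T$
in the domain $A$, and put $R=k[z,t]$. Then
\begin{equation}\label{basic}
R[u]\subset A\subset A[1/u]=R[u^{\pm1}],\qquad A/uA=C[v],\qquad A/vA=C[u].
\end{equation}
The map $A\to A/vA$ is the restriction to $A$ of the map
$R[u^{\pm1}]\to C[u^{\pm1}]$ given by reduction modulo $F$.

\begin{lem}\label{coker}
Let $h$ be an $r\times r$ matrix over $R[u]$ that is invertible over
$R[u^{\pm1}]$. Then $Q=R[u]^r/hR[u]^r$ is a finitely generated projective
$R$-module.
\end{lem}

\begin{proof}
A power of $u$ kills $Q$, so $Q$ is finitely generated over $R$. In the exact
sequence
\[
0\to Q\to R[u^{\pm1}]^r/hR[u]^r\to R[u^{\pm1}]^r/R[u]^r\to0
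\]
the last term is free over $R$, and $h$ maps it isomorphically onto the middle
term. Hence $Q$ is a direct summand of a free $R$-module.
\end{proof}

We now define the modules. Since $C$ is a one-dimensional Noetherian domain, a
projective $C$-module of rank two has a free summand of rank one
\cite[Theorem I.2.3]{W}. So for $L,L'\in\Pic(C)$ we have
\begin{equation}\label{steinitz}
L\oplus L'\cong(L\otimes L')\oplus C .
\end{equation}
In particular $L$ is a direct summand of $C^2$. Hence the $A$-module
$L[v]=L\otimes_C A/uA$ is a direct summand of $(A/uA)^2$, and has projective
dimension one. Choose a surjection $A^2\to L[v]$ and let $P_L$ be its kernel:
\begin{equation}\label{PL}
0\to P_L\to A^2\to L[v]\to0 .
\end{equation}
Then $P_L$ is projective. It contains $uA^2$, so its rank is two.

\begin{thm}\label{A}
The map $L\mapsto[A^2]-[P_L]$ is an injective homomorphism $\Pic(C)\to K_0(A)$.
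\end{thm}

\begin{proof}
For a projective $C$-module $M$, take a projective resolution
$0\to P_1\to P_0\to M[v]\to0$ over $A$ and put $\chi(M)=[P_0]-[P_1]$. By
Schanuel's lemma this is well defined. It is additive on direct sums, and
$\chi(C)=0$. So by \eqref{steinitz} the map $L\mapsto\chi(L)=[A^2]-[P_L]$ is a
homomorphism.

Suppose that $\chi(L)=0$, so that $P_L$ is stably free. Adding a free module to
the first two terms of \eqref{PL} gives an exact sequence
\[
0\to A^r\xrightarrow{\ g\ }A^r\to L[v]\to0 .
\]
As $u$ kills $L[v]$, the matrix $g$ is invertible over $R[u^{\pm1}]$. Its
reduction $\bar g$ modulo $v$ satisfies $C[u]^r/\bar g\,C[u]^r\cong L$.

Choose $N\ge0$ such that $h=u^Ng$ has entries in $R[u]$, and let $Q$ be as in
Lemma \ref{coker}. Then
\[
Q\otimes_RC=C[u]^r/u^N\bar g\,C[u]^r .
\]
The image of $u^NC[u]^r$ in this module is isomorphic to $L$, and the quotient by
it is $C^{rN}$. Thus $Q\otimes_RC\cong L\oplus C^{rN}$. Taking determinants, we
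get $L\cong(\det Q)\otimes_RC$. Since $R$ is factorial, $\det Q$ is free, and so
$L$ is trivial.
\end{proof}

\section{Theorem B}\label{secB}

In this section $B=\BC[X_1,\dots,X_n]$, and $u\in B$ is irreducible. For
$g\in B$, let $Y_g\subset\BC^n$ be the open set where $g\neq0$. The first lemma
shows that a non-polynomial curve in $B/uB$ yields a class in $H^2(Y_u)$ that
survives on smaller Zariski open sets. The second shows that, under the hypotheses
of Theorem B, no class does.

\begin{lem}\label{exists}
Suppose that $B/uB$ has a one-dimensional affine subalgebra $C$ that is not a
polynomial curve. Then there is $\xi\in H^2(Y_u)$ whose restriction to $Y_{uf}$ is
nonzero for every $f\in B\setminus uB$.
\end{lem}

\begin{proof}
Put $E=\{u=0\}$, $\Gamma=\Spec C$ and $\overline\Gamma=\Spec\overline C$. Let
$q:E\to\Gamma$ be the dominant morphism given by $C\subset B/uB$. The smooth
affine curve $\overline\Gamma$ is not the affine line, so
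$H^1(\overline\Gamma)\ne0$. As a space, $\Gamma$ arises from $\overline\Gamma$ by
identifying finitely many points, so $H^1(\Gamma)\to H^1(\overline\Gamma)$ is
onto. Fix $\omega\in H^1(\Gamma)$ with nonzero image in $H^1(\overline\Gamma)$.

By Remark \ref{top}(iv), $q^*\omega$ extends to a class $\omega'\in H^1(N)$ on an
open neighbourhood $N$ of $E$. We have $\BC^n=Y_u\cup N$ and $H^3(\BC^n)=0$. So
the Mayer--Vietoris sequence gives $\xi\in H^2(Y_u)$ and $\xi'\in H^2(N)$ with
\begin{equation}\label{mv}
[u]\cup\omega'=\xi+\xi'\quad\text{on } N\setminus E .
\end{equation}

Given $f\notin uB$, let $M$ be $Y_f$ with the singular points of $E$ removed, and
put $S=M\cap E$. Then $S$ is a smooth dense open subset of $E$, and
$M\setminus S=Y_{uf}$. The residue of $\xi|_{Y_{uf}}$ along $S$ can be computed in
$M\cap N$. There $\xi'$ has residue zero, so \eqref{mv} gives
\[
\res(\xi|_{Y_{uf}})=(q^*\omega)|_S .
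\]
Since $S$ is smooth, the dominant map $S\to\Gamma$ factors through
$\overline\Gamma$. Hence this residue is nonzero by Remark \ref{top}(iii), and so
$\xi|_{Y_{uf}}\ne0$.
\end{proof}

\begin{lem}\label{dies}
Let $D\ne0$ be a locally nilpotent derivation of $B$ with $Du=0$. Suppose that
$X=\Spec B^D[1/u]$ is a smooth variety with $H^2(X)=0$. Then the restriction
$H^2(Y_u)\to H^2(Y_{uf})$ is zero for some $f\in B\setminus uB$.
\end{lem}

\begin{proof}
Let $\pi:Y_u\to X$ be the natural map, and take $a$ as in Lemma \ref{lnd}(ii). Let
$p_1,\dots,p_r$ be the distinct prime factors of $a$ in $B$ other than $u$, and
put $f=p_1\cdots p_r$. By Lemma \ref{lnd}(i), each $p_i$ is a prime element of
$B^D$, and the hypersurface $p_i=0$ of $Y_u$ dominates the hypersurface $p_i=0$ of
$X$. By Lemma \ref{lnd}(ii), $Y_{uf}\cong X_f\times\BC$ over
$X_f=X\setminus\{f=0\}$.

Let $X^\circ\subset X$ and $Y^\circ\subset Y_u$ be the complements of the loci
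$\{f=0,\ df=0\}$. As $f$ is squarefree on both varieties, these loci have
codimension at least two. The chain rule gives $\pi(Y^\circ)\subset X^\circ$. Let
$S\subset X^\circ$ and $S'\subset Y^\circ$ be the zero sets of $f$. Remark
\ref{top}(i) gives a commutative diagram with exact rows:
\[
\begin{array}{ccccc}
H^2(X^\circ)&\longrightarrow&H^2(X_f)&\xrightarrow{\ \res\ }&H^1(S)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
H^2(Y^\circ)&\longrightarrow&H^2(Y_{uf})&\xrightarrow{\ \res\ }&H^1(S').
\end{array}
\]
Here $H^2(X^\circ)=H^2(X)=0$ by Remark \ref{top}(ii), so the upper residue map is
injective. The middle vertical map is bijective. Each of $S$ and $S'$ is a
disjoint union of $r$ smooth irreducible varieties, one for each $p_i$, and the
$i$-th piece of $S'$ dominates the $i$-th piece of $S$. So the right vertical map
is injective by Remark \ref{top}(iii).

It follows that the lower residue map is injective. Hence
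$H^2(Y^\circ)\to H^2(Y_{uf})$ is zero, and $H^2(Y_u)\to H^2(Y_{uf})$ factors
through this map.
\end{proof}

\begin{thm}\label{B}
Under the hypotheses of Lemma \ref{dies}, every one-dimensional affine subalgebra
of $B/uB$ is a polynomial curve.
\end{thm}

\begin{proof}
Otherwise the class $\xi$ of Lemma \ref{exists} would contradict Lemma \ref{dies}.
\end{proof}

\section{Theorem C}\label{secC}

We return to the notation of \eqref{def} and \eqref{basic}, with
$B=k[X_1,\dots,X_4]$.

\begin{thm}\label{C}
Statements {\rm(i)} and {\rm(ii)} of Theorem C hold.
\end{thm}

\begin{proof}
(i) By Lemma \ref{pic} and Theorem \ref{A}, $K_0(A)$ has a subgroup $\Pic(C)$ that
is not finitely generated. So $K_0(A)$ is not finitely generated. The infinitely
many modules $P_L$ have rank two and distinct classes in $K_0(A)$, so no two of
them are stably isomorphic.

\smallskip
(ii) (a)$\Rightarrow$(b) is trivial.

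\smallskip
(b)$\Rightarrow$(c). Identify $A$ with $B^D$. The coefficients of $F$, of the
$D(X_i)$, and of the polynomials $u,v,z,t\in B$ lie in a countable algebraically
closed subfield $k_0$ of $k$. Forming the kernel of $D$ commutes with extension of
the base field. So the isomorphism $A\cong B^D$ descends to $k_0$, and then
extends along an embedding $k_0\hookrightarrow\BC$. Neither step affects the
irreducibility of $F$ or condition (c). We may therefore assume that $k=\BC$.

Since $\dim A=3$, we have $D\ne0$. The element $u$ is prime in $A$ by
\eqref{basic}. So by Lemma \ref{lnd}(i), $u$ is irreducible in $B$ and
$C\subset A/uA\subset B/uB$. Finally, $\Spec A[1/u]=\BC^*\times\BC^2$ is smooth
and has $H^2=0$. By Theorem \ref{B}, $C$ is a polynomial curve.

\smallskip
(c)$\Rightarrow$(a). We follow \cite{BGL}. Let an embedding $C\subset k[X_2]$ send
$Z$ and $T$ to $\alpha$ and $\beta$, so that $F(\alpha,\beta)=0$. In $B$ put
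\[
u=X_1,\qquad z=\alpha-u^mX_3,\qquad t=\beta-u^mX_4,\qquad v=F(z,t)/u^m .
\]
Then $B[1/u]=k[u^{\pm1},z,t,X_2]$. In particular $u,z,t$ are algebraically
independent, so these formulas embed $A$ in $B$. The derivation
\[
D=X_1^m\,\partial_{X_2}+\alpha'(X_2)\,\partial_{X_3}+\beta'(X_2)\,\partial_{X_4}
\]
is $k[X_1]$-linear and triangular, hence locally nilpotent. It kills $u,z,t$ and
sends $X_2$ to $u^m$. Therefore $B^D=B\cap A[1/u]$.

Modulo $u$, Taylor's formula gives
\[
v\equiv-F_Z(\alpha,\beta)X_3-F_T(\alpha,\beta)X_4 .
\]
As $F$ cannot divide both $F_Z$ and $F_T$, the right side is transcendental over
$k[X_2]$. So $A/uA=C[v]\to B/uB$ is injective, that is, $uB\cap A=uA$. Hence if
$b\in B$ and $u^jb\in A$ with $j>0$, then $u^{j-1}b\in A$. It follows that
$B\cap A[1/u]=A$.
\end{proof}

\begin{rem}
(a) The restatement \cite[Theorem 5.4]{BGL} of Theorem III records one further
fact: projective $A$-modules of rank at least three have unimodular elements. As
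is noted there, this is an instance of \cite[Theorem 4.2]{BR}, which says that if
$R$ is Noetherian of dimension $d$ and $R[u]\subset A\subset R[u^{\pm1}]$, then
every projective $A$-module of rank greater than $d$ has a unimodular element. By
\eqref{basic} it applies with $d=2$. In \cite{BGL} this fact is used to bring the
rank down to two. We do not need it, because the $P_L$ have rank two from the
start.

(b) Taking $m=1$ and $F=ZT-1$ in Theorem C, we see that the coordinate ring of
$\mathrm{SL}_2$ is not the kernel of any locally nilpotent derivation of
$k[X_1,\dots,X_4]$.
\end{rem}

\begin{ex}\label{node}
Take $m=1$, $F=Z(Z+1)^2-T^2$, $\alpha=X_2^2$ and $\beta=X_2^3+X_2$, as in
\cite[Example 5.6]{BGL}. Then $C$ is a nodal cubic, with $\Pic(C)\cong k^*$, and
$A$ is the kernel of
\[
X_1\,\partial_{X_2}+2X_2\,\partial_{X_3}+(3X_2^2+1)\,\partial_{X_4}.
\]
Theorem \ref{A} embeds $k^*$ in $K_0(A)$. It gives projective modules of rank two
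over this kernel, indexed by $k^*$, no two of them stably isomorphic.
\end{ex}

\begin{rem}
There is a further reason to avoid $G_1$. The arXiv version of \cite{BGL} shows
that $G_1(C)=k^*$ for a polynomial curve, with $G_1$ defined by automorphisms of
modules, and then applies Quillen's localization sequence. For singular curves the
two definitions of $G_1$ can differ. In Example \ref{node}, let $i^2=-1$. The
function $(X_2-i)/(X_2+i)$ is a unit away from the node, and has orders $1$ and
$-1$ on the two branches. Its boundary in $G_0(k)$ is therefore zero, so it lifts
to an element of Quillen's $G_1(C)$ that does not come from $k^*$. The proof given
above is unaffected by this issue.
\end{rem}

{\small
\begin{thebibliography}{BGL}

\bibitem[AM]{AM} M. Artin and D. Mumford, {\it Some elementary examples of
unirational varieties which are not rational}, Proc. London Math. Soc. (3)
{\bf 25} (1972), 75--95.

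\bibitem[BHS]{BHS} H. Bass, A. Heller and R. G. Swan, {\it The Whitehead group of
a polynomial extension}, Publ. Math. IH\'ES {\bf 22} (1964), 61--79.

\bibitem[BD]{BD} S. M. Bhatwadekar and D. Daigle, {\it On finite generation of
kernels of locally nilpotent $R$-derivations of $R[X,Y,Z]$}, J. Algebra {\bf 322}
(2009), 2915--2926.

\bibitem[BGL]{BGL} S. M. Bhatwadekar, N. Gupta and S. A. Lokhande, {\it Some
$K$-theoretic properties of the kernel of a locally nilpotent derivation on
$k[X_1,\dots,X_4]$}, Trans. Amer. Math. Soc. {\bf 369} (2017), 341--363.
Statement numbers refer to arXiv:1501.01438.

\bibitem[BR]{BR} S. M. Bhatwadekar and A. Roy, {\it Stability theorems for
overrings of polynomial rings}, Invent. Math. {\bf 68} (1982), 117--127.

\bibitem[D]{D} A. Dold, {\it Lectures on Algebraic Topology}, Springer, 1972.

\bibitem[F]{F} G. Freudenburg, {\it Algebraic Theory of Locally Nilpotent
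Derivations}, Encyclopaedia Math. Sci. {\bf 136}, Springer, 2006.

\bibitem[KS]{KS} S. Kaliman and N. Saveliev, {\it $\mathbf C_+$-actions on
contractible threefolds}, Michigan Math. J. {\bf 52} (2004), 619--625;
arXiv:math/0209306.

\bibitem[Mi]{Mi} M. Miyanishi, {\it Normal affine subalgebras of a polynomial
ring}, in Algebraic and Topological Theories, Kinokuniya, Tokyo, 1985, 37--51.

\bibitem[W]{W} C. A. Weibel, {\it The $K$-book: An Introduction to Algebraic
$K$-theory}, Grad. Stud. Math. {\bf 145}, Amer. Math. Soc., 2013.

\end{thebibliography}}
\end{document}
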